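\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,microtype,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{premise}[theorem]{Premise}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\RIG}{\mathcal{R}}

\title{Recognizing Region Intersection Graphs Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A region intersection graph over a host graph is the intersection graph of a family of its connected subgraphs. Planar hosts give exactly the string graphs, whose recognition was proved decidable by Pach and Tóth and by Schaefer and Štefankovič. Much of the theory of string graphs extends to hosts that exclude any fixed minor. We show that decidability does not: there is a graph $H$ for which no algorithm recognizes the region intersection graphs over $H$-minor-free hosts. Consequently no algorithm lists the induced-minor obstacles of this class, and no computable function bounds the size or treewidth of the hosts that it needs. We also show that the treewidth bound of the Unique Linkage Theorem, extended to paths of which only specified pairs must be disjoint, is finite but has no computable upper bound.
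\end{abstract}

\section{Introduction}

A graph $G$ is a \emph{region intersection graph} over a \emph{host} $Y$ if its vertices can be assigned connected subgraphs of $Y$, called \emph{regions}, so that two vertices are adjacent exactly when their regions share a vertex. Lee~\cite{Lee} introduced these graphs to generalize string graphs, which are the region intersection graphs over planar hosts. We write $\RIG(H)$ for the class of region intersection graphs over $H$-minor-free hosts. It is closed under induced minors, so it is determined by its \emph{obstacles}: the graphs outside it whose proper induced minors all lie inside it.

A finite list of excluded minors for the hosts need not give a finite list of obstacles. Kratochvíl~\cite{Kra} found infinitely many obstacles for string graphs. Chudnovsky, Eppstein, and Fischer~\cite{CEF}, asking how much of Wagner's theorem survives for string graphs, found infinitely many of girth four. Still, the string graphs can be described effectively. Whether they can be recognized at all was a question going back to Sinden~\cite{Sin} in 1966. It was settled by Pach and Tóth~\cite{PT} and by Schaefer and Štefankovič~\cite{SS}, who bounded the size of a smallest representation. Schaefer, Sedgwick, and Štefankovič~\cite{SSS} then placed the problem in NP and proved it decidable on every surface.

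Major theorems on string graphs, such as the separator theorem~\cite{Lee} and the theorem that Burling graphs control their chromatic number~\cite{Abr}, hold in every class $\RIG(H)$. In addition, $\RIG(H)$ is decidable whenever $H$ is planar, because the hosts then have bounded treewidth (see Lemma~\ref{lem:mso}). This suggests the following.

\begin{premise}\label{premise}
For every graph $H$, some algorithm decides membership in $\RIG(H)$.
\end{premise}

Our main result is that Premise~\ref{premise} is false.

\begin{theorem}\label{thm:main}
There is a graph $H$ such that it is undecidable whether a given graph is a region intersection graph over an $H$-minor-free host.
\end{theorem}

Thus the passage from minors to induced minors can destroy even the weakest effective form of Wagner's theorem.

\begin{corollary}\label{cor:obstacles}
For this graph $H$, the obstacles of $\RIG(H)$ are not recursively enumerable. Moreover, there is no computable function $f$ such that every $n$-vertex graph in $\RIG(H)$ has an $H$-minor-free host of treewidth at most $f(n)$.
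\end{corollary}

Undecidable classes closed under induced minors can be manufactured from infinite antichains, such as that of Matoušek, Nešetřil, and Thomas~\cite{MNT}, by writing an undecidable set into the definition of the class. Here the class is defined by one finite graph.

The proof goes through the \emph{partially disjoint paths problem}, studied by Schrijver~\cite{Sch} for directed planar graphs. It asks for $k$ paths with prescribed ends, of which specified pairs must be vertex-disjoint. Let $\ell(k)$ be the least number such that every solvable undirected instance has a solution whose union has treewidth at most $\ell(k)$. When all pairs must be disjoint, the Unique Linkage Theorem~\cite{RS21,KW} gives a computable bound of this kind, on which the irrelevant vertex method rests.

\begin{theorem}\label{thm:linkage}
The number $\ell(k)$ is finite for every $k$, but $\ell$ has no computable upper bound.
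\end{theorem}

Our hosts are, in essence, planar graphs with two rows of gadgets attached to the outer face. In Section~\ref{sec:prelim} we translate routing in such a host into an equation in a group. The use of partially commuting letters for this purpose comes from~\cite{SSS,Sch}. The central construction, in Section~\ref{sec:switch}, is an undirected gadget that permits a change of state in one direction only. Section~\ref{sec:machines} uses it to make each row of gadgets simulate a finite machine. Section~\ref{sec:post} encodes Post's correspondence problem in two such machines, and Section~\ref{sec:rig} deduces the results above.

The graph $H$ that we obtain is large and disconnected, and it comes from the Graph Minor Theorem rather than from an explicit description. We do not know whether $\RIG(K_t)$ is decidable for every $t$.

\section{Preliminaries}\label{sec:prelim}

Let $\sub_i(G)$ denote $G$ with every edge subdivided $i$ times. A \emph{model} of a minor is its family of disjoint connected branch sets. A representation over a minor of $Y$ gives one over $Y$, by replacing vertices with their branch sets. The following fact is standard~\cite{Sin,Lee}.

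\begin{observation}\label{obs:model}
The union of the regions in a representation of $\sub_1(K_n)$ contains a $K_n$ model in which every branch set contains a whole region.
\end{observation}

\begin{proof}
Start with the regions of the $n$ original vertices. Join each two of them by a shortest path within the region of the corresponding subdivision vertex.
\end{proof}

A \emph{conflict graph} is a finite graph whose vertices we call \emph{colors}. Two distinct colors \emph{conflict} if they are adjacent, and are \emph{compatible} otherwise. A \emph{batch} is a set of pairwise compatible colors. Given two prescribed ends for each color in some graph, a \emph{weak linkage} joins each pair by a path, with the paths of conflicting colors vertex-disjoint.

Let $W$ be the group generated by the colors, subject to $c^2=1$ for every color and $cc'=c'c$ for compatible colors. We identify a batch with the product of its members. For $g\in W$, let $\pi(g)$ be the set of colors that occur an odd number of times in a word for $g$. The group $W$ is a right-angled Coxeter group, and we use its standard normal form~\cite{Dav}. A word is \emph{reduced}, that is, shortest, if and only if any two equal letters have a conflicting letter between them. Any two reduced words for the same element differ only by commutations.

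\begin{observation}\label{obs:chords}
A word equals $1$ in $W$ if and only if its letters can be split into pairs of equal letters so that no two pairs of conflicting colors alternate.
\end{observation}

\begin{proof}
Given such a pairing, choose a pair with the fewest letters between its members. Each of these letters has its partner outside, so it commutes with the pair. Cancel the pair and use induction. Conversely, a nonempty word equal to $1$ has two equal letters with no conflicting letter between them. Pair them, delete them, and use induction.
\end{proof}

A \emph{gadget} is a graph with a list of distinct vertices called \emph{ports}. A \emph{routing} of it is a collection of colored paths, each joining two distinct ports, in which paths of conflicting colors are disjoint. A color may have any number of paths. The colors with an odd number of paths ending at the $i$th port form a batch $B_i$, and the \emph{word} of the routing is $B_1B_2\cdots$. Each color occurs in it an even number of times. If a color occurs an odd number of times in $B_1\cdots B_i$, then one of its paths joins the first $i$ ports to the others.

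Fix a finite set of gadgets and an integer $d$. A \emph{channel} is built from a plane graph drawn in a rectangle, with $2d$ \emph{terminals} on the left side and $2d$ on the right, none at a corner. To this we add any number of disjoint copies of gadgets. The ports of each copy are identified, in order from left to right, with vertices that lie all on the top side or all on the bottom side. Different copies occupy disjoint intervals of the boundary.

A \emph{demand} is a conflict graph with two partitions of its colors into batches, $U_1,\dots,U_{2d}$ and $V_1,\dots,V_{2d}$. A color in $U_i\cap V_j$ is to join the $i$th left terminal to the $j$th right terminal, counting from the bottom. The demand is \emph{feasible} if some channel contains such a weak linkage. Let $M$ be the submonoid of $W$ generated by the words of all routings of the gadgets.

\begin{lemma}\label{lem:equation}
Put $u=U_1\cdots U_{2d}$ and $v=V_1\cdots V_{2d}$. The demand is feasible if and only if $um_1=m_2v$ for some $m_1,m_2\in M$.
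\end{lemma}

\begin{proof}
Cut the paths of a weak linkage wherever they pass between the plane graph and a gadget. This gives a routing of each gadget. Let $m_1$ and $m_2$ be the products of their words along the top and the bottom, from left to right. The ends of the pieces in the plane graph spell $um_1v^{-1}m_2^{-1}$ around the rectangle. These pieces pair the letters as in Observation~\ref{obs:chords}, so this word equals $1$.

Conversely, place gadgets with routings that spell $m_1$ along the top and $m_2$ along the bottom. Pair the letters of $um_1v^{-1}m_2^{-1}$ by Observation~\ref{obs:chords}. Deform the rectangle to a round disk, join each pair by a straight chord, and make the crossings into vertices. Chords of conflicting colors have distinct ends that do not alternate, so they are disjoint. The chords and gadget paths of any one color have an odd number of ends only at its two terminals. Their union therefore contains a path between these terminals, and these paths form a weak linkage.
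\end{proof}

\section{One-way Switches}\label{sec:switch}

Fix a loopless directed graph $Q$ with vertices $1,\dots,s$, called \emph{states}. For each state $q$, put $n_{q,1}=q+1$ and $n_{q,2}=2s+2-q$. These $2s$ numbers are distinct and at least $2$, and $n_{q,1}+n_{q,2}$ does not depend on $q$. Define a graph $\Gamma$ with the following parts.
\begin{itemize}
\item Two disjoint \emph{flowers}. Flower $j\in\{1,2\}$ has a \emph{hub} $h_j$ and, for each state $q$, a cycle of length $2n_{q,j}+1$ through $h_j$, called \emph{petal $q$}. The petals are otherwise disjoint. Let $h_j,y_{q,j},x_{q,j}$ be three consecutive vertices of petal $q$.
\item For each state $q$, an edge $X_q=\{x_{q,1},x_{q,2}\}$ between the flowers.
\item Five further components, each a single edge, called \emph{slots}.
\end{itemize}
Put $n_j=\sum_q n_{q,j}$ and $d=n_1+n_2+6$, so that $\Gamma$ has $2d$ vertices. The edges $X_q$ are the only edges of $\Gamma$ whose ends both have degree at least three. Deleting any one vertex from a flower leaves a graph with a unique perfect matching. Let $P_q$ be the perfect matching of $\Gamma$ formed by $X_q$, the slots, and these matchings for the deleted vertices $x_{q,1}$ and $x_{q,2}$.

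We use the vertices of $\Gamma$ as colors, called \emph{controls}. Two controls are \emph{compatible} exactly when they are adjacent in $\Gamma$. Since $\Gamma$ is triangle-free, a batch contains at most two controls, and a routing brings at most two controls to any vertex. Routings in this section may also use arbitrary other colors.

For each arc $qq'$ of $Q$ we build a gadget, the \emph{switch} $S_{qq'}$, together with a routing that changes $P_q$ into $P_{q'}$. It has two \emph{tracks}. Track $j$ consists of $n_j+1$ disjoint horizontal paths of equal length, called \emph{rails}, whose vertices are aligned in \emph{columns}. One rail is the \emph{main rail}. Each column other than the first and last contains one extra edge, a \emph{rung}, joining two rails.

The rungs are determined by the following procedure. Start with $x_{q,j}$ alone on the main rail, and the other controls of flower $j$ in pairs on the other rails, as matched by $P_q$. A \emph{move} takes one control from a pair to the rail that carries only one control, to which it must be adjacent in $\Gamma$. For each move we add a column with a rung between the two rails involved. We make the control on the main rail follow the path
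\[
x_{q,j},\ y_{q,j},\ h_j,\ y_{q',j},\ x_{q',j}
\]
in four \emph{stages}. For the stage from $z$ to $z'$, write the petal containing $zz'$ as $z,z',v_1,\dots,v_{2n-1}$. Its current pairs are $z'v_1,v_2v_3,\dots,v_{2n-2}v_{2n-1}$. Move $z'$ to the main rail. Then move $v_2$ to $v_1$, move $v_4$ to $v_3$, and so on, in $n-1$ moves. Finally move $z$ to $v_{2n-1}$. In all, exactly eight rungs touch the main rail.

Identify the left ends of the two main rails to form port $d$, and their right ends to form port $d+1$. Add five disjoint rails without rungs, to carry the slots. The left ends of the $d-1$ rails that are not main rails are ports $1,\dots,d-1$, and their right ends are ports $d+2,\dots,2d$. This completes the switch. We call ports $1,\dots,d$ \emph{left} and the others \emph{right}. The procedure gives each control one path from left to right. In this \emph{standard routing}, the left batches are the edges of $P_q$, the right batches are the edges of $P_{q'}$, and $B_d=X_q$ and $B_{d+1}=X_{q'}$.

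From now on, our gadgets are the switches and the complete graph $K_{2d-2}$, all of whose vertices are ports.

\begin{observation}\label{obs:protected}
Any $d$ disjoint paths from left to right in a switch include a path from port $d$ to port $d+1$.
\end{observation}

\begin{proof}
Every port is an end of a path, so no path passes between tracks. The path from port $d$ shares some track $j$ with $n_j$ other paths. These $n_j+1$ paths all meet every column of the track, so each meets it exactly once. Hence none uses a rung.
\end{proof}

The \emph{trimmed word} of a routing of a switch is obtained by deleting $B_d\cap B_{d+1}$ from both $B_d$ and $B_{d+1}$. This does not change its value in $W$. For $K_{2d-2}$, the trimmed word is the word itself.

\begin{lemma}\label{lem:low}
Let $z$ be a control of degree at most two in $\Gamma$. Before any occurrence of $z$ in a trimmed word, some control that conflicts with $z$ has occurred an even number of times.
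\end{lemma}

\begin{proof}
Suppose that this fails for an occurrence in $B_i$. At least $2d-3$ controls conflict with $z$, and none is in $B_i$. Each occurs an odd number of times before $B_i$ in the untrimmed word as well, and so also occurs after $B_i$. Thus there are at least $d-1$ batches on each side of $B_i$. The gadget is therefore a switch, $i\in\{d,d+1\}$, and each of these controls has a path from left to right.

Choose one such path for each of these controls. No vertex lies on three of them, so by Menger's theorem their union contains $d-1$ disjoint paths from left to right. These avoid all paths of $z$, and leave just one port on each side for those paths to end at. One of the two is port $i$. By Observation~\ref{obs:protected}, every path of $z$ joins ports $d$ and $d+1$. Hence $z\in B_d\cap B_{d+1}$, and this occurrence was deleted, a contradiction.
\end{proof}

\begin{lemma}\label{lem:oneway}
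Suppose that a routing of $S_{qq'}$ gives every control a path from left to right, and that $X_p\subseteq B_d$ and $X_{p'}\subseteq B_{d+1}$ with $p\ne p'$. Then $p=q$ and $p'=q'$.
\end{lemma}

\begin{proof}
Keep one such path for each control. Every port is an end of exactly two of them, and so lies on no other. Hence no path passes between tracks. If both paths of $X_p$ used track $j$, it would carry $2n_j+2$ paths, each meeting every column exactly once. No rung of it would be used, and $X_p$ would equal $X_{p'}$. So each track $j$ carries $2n_j+1$ paths, including one control of $X_p$ and one of $X_{p'}$.

Fix a track $j$, and let $x_{p,e}$ be its control from $X_p$. Each path uses an odd number of the $n_j+1$ edges between two consecutive columns, and each edge is used at most twice. Therefore each path uses exactly one of these edges. One rail carries a single control, and all the others carry pairs. A control that changes rails at a rung meets all the controls arriving on its new rail, so that rail must be the one with a single control. Thus each rung either performs one move or does nothing.

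The main rail starts with $x_{p,e}$ alone and ends with a control of $X_{p'}$ alone. Each two successive moves involving it advance its control along at most one edge of $\Gamma$. The unique shortest path from $x_{p,e}$ to $X_{p'}$ is $x_{p,e},y_{p,e},h_e,y_{p',e},x_{p',e}$. Hence all eight rungs touching the main rail perform moves, and its control follows this path.

Between the third and fourth of these rungs, the main rail carries $y_{p,e}$ and $h_e$. At the start of this interval, the single control is a neighbor of $h_e$. At its end, the single control is a neighbor of $y_{p,e}$, so it is $x_{p,e}$. The interval contains $n_{q,j}-1$ rungs, and each move advances the single control along a path with two edges. We obtain a walk of length at most $2n_{q,j}-2$ from a neighbor of $h_e$ to $x_{p,e}$. It avoids $y_{p,e}$ and $h_e$, and it avoids $x_{p,3-e}$, which is in the other track. Such a walk must traverse the rest of petal $p$, which has length $2n_{p,e}-2$. So $n_{p,e}\le n_{q,j}$.

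In the same way, between the fifth and sixth rungs touching the main rail, the single control walks from $x_{p',e}$ to a neighbor of $h_e$. This gives $n_{p',e}\le n_{q',j}$. The two tracks have different values of $e$, and $n_{r,1}+n_{r,2}$ does not depend on the state $r$. So all these inequalities are equalities. Since the numbers $n_{r,i}$ are distinct, $p=q$ and $p'=q'$.
\end{proof}

\section{Simulating Machines}\label{sec:machines}

Let each state of $Q$ be designated as a \emph{test state} or a \emph{write state}. A \emph{tape alphabet} is a conflict graph whose colors, the \emph{tape colors}, are partitioned into three batches. A \emph{machine} over it specifies a set $\Sigma_q$ of tape colors for each write state $q$. For each test state it specifies a family of \emph{allowed} sets of tape colors, closed under taking subsets. At a write state every set is allowed, and at a test state $\Sigma_q=\emptyset$.

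A \emph{configuration} is a pair $(q,T)$ with $T$ allowed at $q$. There are two kinds of steps between configurations:
\begin{itemize}
\item from $(q,T)$ to $(q,T\mathbin{\triangle}\{a\})$ with $a\in\Sigma_q$, which outputs $a$;
\item from $(q,T)$ to $(q',T)$ with $qq'$ an arc of $Q$, which outputs nothing.
\end{itemize}
The machine also specifies an initial and a final configuration, both at test states. A \emph{run} is a sequence of steps from the initial configuration to the final one. Its \emph{output} is the product of the letters output, as a group element. Two machines over the same alphabet are \emph{complementary} if their initial sets partition the tape colors, and so do their final sets.

\begin{proposition}\label{prop:simulate}
From two complementary machines one can compute a demand that is feasible if and only if they have runs with the same output.
\end{proposition}

The gadgets depend only on $Q$, so the rest of each machine must be encoded in the conflict graph. Besides the tape colors, each machine receives its own \emph{private} colors, and any two private colors of different machines conflict. The private colors of a machine are a copy of the controls and some \emph{helpers}. For each test state $q$ and each set $Z$ not allowed at $q$, we take an odd cycle of new helpers. It contains one helper $f_q$, one helper $f_a$ for each $a\in Z$, and enough others to make its length odd and at least three.

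Assign three of the slots to the three batches of tape colors, and call the other two \emph{spare}. The remaining conflicts for each machine are as follows.
\begin{itemize}
\item A tape color $a$ is compatible with the controls of its slot, and with those of every $X_q$ for which $a\in\Sigma_q$. It conflicts with all other controls.
\item Every helper is compatible with the controls of the spare slots. In addition, $f_a$ is compatible with those of the slot of $a$, and $f_q$ is compatible with $h_1$ and the neighbors of $h_1$ outside petal $q$. Helpers conflict with all other controls.
\item Each helper conflicts with its two neighbors on its cycle, and $f_a$ conflicts with $a$. Otherwise, helpers are compatible with each other and with the tape colors.
\end{itemize}

A \emph{layout} of $(q,T)$ is a partition of $T$ and the private colors of the machine into batches $L_1,\dots,L_d$ with $L_d=X_q$. We identify it with the product $L_1\cdots L_d$.

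Layouts exist. Let $T$ be allowed at $q$ and at $q'$, where possibly $q'=q$. Start with the edges of $P_q$ as batches, and add each color of $T$ to its slot. For a helper cycle of a state $p\notin\{q,q'\}$, put $f_p$ with the edge $h_1y_{q,1}$. For a helper cycle of $q$ or $q'$, its set $Z$ has a member $a\notin T$, and we put $f_a$ in the slot of $a$. The rest of each cycle is a path, whose helpers go alternately into the two spare slots.

Choose layouts $\lambda_e$ and $\mu_e$ of the initial and final configurations of machine $e\in\{1,2\}$. Each color occurs exactly once among the $2d$ batches of $u=\lambda_2\lambda_1^{-1}$, and exactly once among those of $v=\mu_2\mu_1^{-1}$. These batches define the demand. By Lemma~\ref{lem:equation}, it is feasible if and only if
\begin{equation}\label{eq:main}
\lambda_1^{-1}m_1\mu_1=\lambda_2^{-1}m_2\mu_2\qquad\text{for some }m_1,m_2\in M.
\end{equation}

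\subsection{From Runs to Routings}

\begin{lemma}\label{lem:complete}
If machine $e$ has a run with output $t$, then $\lambda_e t\mu_e^{-1}\in M$.
\end{lemma}

\begin{proof}
If $\lambda$ and $\mu$ are layouts of the same configuration, then $X_q$ cancels in $\lambda\mu^{-1}$. This leaves $2d-2$ batches in which each color that appears does so twice. They form the word of a routing of $K_{2d-2}$ by single edges, so $\lambda\mu^{-1}\in M$. It therefore suffices to treat single steps, with layouts of our choice.

For a step that outputs $a$, use the construction above with $q'=q$, with the slot of $a$ as batch $d-1$. A write state has no helper cycles, so the helpers can be placed in the same way before and after the step. The two layouts satisfy $\mu=\lambda a$, because $a$ commutes with $X_q$. Thus $\lambda a\mu^{-1}=1$.

For a step along an arc $qq'$, use the construction above and the standard routing of $S_{qq'}$. The colors placed in a slot follow its rail. The helpers $f_p$ placed with $h_1$ follow the path of $h_1$, which meets only those controls that are its neighbors in petals $q$ and $q'$. This is a routing whose word is $\lambda\mu^{-1}$, for layouts $\lambda$ of $(q,T)$ and $\mu$ of $(q',T)$.
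\end{proof}

\subsection{From Routings to Runs}

\begin{lemma}\label{lem:guard}
Suppose that $d$ batches cover the private colors of a machine and a set $T$ of tape colors, and that one of them contains its edge $X_q$. Then $T$ is allowed at $q$.
\end{lemma}

\begin{proof}
We may assume that $q$ is a test state. The controls in the batches form a perfect matching of $\Gamma$. If this matching contains $X_p$, then it contains $h_1y_{p,1}$. So it contains $h_1y_{q,1}$, and no $X_p$ with $p\ne q$. It follows that each $a\in T$ lies in the batch of its slot.

Suppose that $T$ is not allowed, and consider the helper cycle for $q$ and $Z=T$. No $f_a$ lies in the slot of $a$, and $f_q$ does not lie with $h_1y_{q,1}$. So the batches of the two spare slots cover an odd cycle of conflicts, which is impossible.
\end{proof}

Let $W_0$ be the subgroup generated by the tape colors. Every $g\in W$ has a unique expression $g=t(g)r(g)$ in which $t(g)\in W_0$ and no reduced word for $r(g)$ begins with a tape color~\cite{Dav}. Let $I(g)$ be the set of colors that begin some reduced word for $r(g)$. It is empty exactly when $g\in W_0$.

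\begin{observation}\label{obs:multiply}
Replace $g$ by $gz$, where $z$ is a color. If $z$ conflicts with a letter of $r(g)$, then $t(g)$ and $I(g)$ are unchanged. Otherwise:
\begin{itemize}
\item if $z$ is a tape color, then $t(g)$ becomes $t(g)z$, and $I(g)$ is unchanged;
\item if $z$ is private, then $t(g)$ is unchanged, and $I(g)$ becomes $I(g)\mathbin{\triangle}\{z\}$.
\end{itemize}
\end{observation}

\begin{proof}
A reduced word for $r(g)z$ is obtained from a suitable one for $r(g)$ by adding or deleting a last letter $z$. This letter can be commuted to the front exactly when it conflicts with no letter of $r(g)$. It has no effect on which other letters can be commuted to the front.
\end{proof}

\begin{lemma}\label{lem:sound}
Let $m\in M$, let $g=\lambda_e^{-1}m$, and let $T_0$ be the initial set of machine $e$. Then there is a state $q$ such that $I(g)$ is a nonempty subset of the edge $X_q$ of this machine, and the machine can reach $(q,T_0\mathbin{\triangle}\pi(t(g)))$ from its initial configuration with output $t(g)$.
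\end{lemma}

\begin{proof}
All controls in this proof belong to machine $e$. Write $m$ as a product of trimmed words. In each word of a switch, list the controls last in $B_d$ and first in $B_{d+1}$. Starting from $g=\lambda_e^{-1}$, multiply by the letters one at a time. We show that the conclusion holds whenever $I(g)\ne\emptyset$, and that $I(g)$ can be empty only in the middle of a word.

If $q$ is a test state, no color is compatible with both members of $X_q$. So any layout $\lambda$ at a test state $q$ satisfies
\begin{equation}\label{eq:layout}
t(\lambda^{-1})=1\qquad\text{and}\qquad I(\lambda^{-1})=X_q.
\end{equation}
In particular, the conclusion holds initially.

Suppose that a control $z$ enters $I(g)$. No control that conflicts with $z$ occurs in $r(g)$, while each occurs once in $\lambda_e$. So each has been read an odd number of times, and hence an odd number of times within the current word. By Lemma~\ref{lem:low}, $z$ has degree at least three in $\Gamma$.

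Now assume that the conclusion holds with state $q$, and consider the next letter $z$. By Observation~\ref{obs:multiply}, there are three ways in which $t(g)$ or $I(g)$ can change.
\begin{itemize}
\item If $t(g)$ changes, then $z$ is a tape color compatible with a member of $X_q$. So $z\in\Sigma_q$, and the machine can output $z$.

\item If $z$ enters $I(g)$, then it is a private color compatible with a member of $X_q$. It is therefore a control adjacent to that member in $\Gamma$. Its degree is at least three, so $z\in X_q$.

\item If $z$ leaves $I(g)$, there is nothing to prove unless $I(g)$ becomes empty.
\end{itemize}

Suppose then that $I(g)$ has just become empty, and put $T=T_0\mathbin{\triangle}\pi(g)$. Since $g\in W_0$, the colors read an odd number of times in the current word are those of $T$ and the private colors of machine $e$. All of them occur both before and after this point of the word. In particular, the word has at least $4d$ occurrences of controls. It must belong to a switch, each of its $2d$ batches has exactly two controls, and no control was trimmed. By our ordering of the letters, we are exactly between $B_d$ and $B_{d+1}$. So every control has a path from left to right.

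The last two letters were compatible controls, and before they were read they formed the set $I(g)$. Hence they form $X_q$. The next two letters are compatible controls that both enter $I(g)$. They have degree at least three, so they form an edge $X_{q'}$. Since no control was trimmed, $q'\ne q$. By Lemma~\ref{lem:oneway}, $qq'$ is an arc of $Q$. By Lemma~\ref{lem:guard}, applied to the right batches, $T$ is allowed at $q'$. So the machine can step from $(q,T)$ to $(q',T)$, and the conclusion holds again after the next letter.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:simulate}]
Runs with the same output give~\eqref{eq:main} by Lemma~\ref{lem:complete}. Conversely, let $g$ be the common value in~\eqref{eq:main}, so that $g\mu_e^{-1}=\lambda_e^{-1}m_e$. Suppose that $I(g)$ contains a private color of machine $3-e$. This color does not occur in $\mu_e$, so it remains in $I(g\mu_e^{-1})$ by Observation~\ref{obs:multiply}, contradicting Lemma~\ref{lem:sound}. Thus $g\in W_0$.

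By~\eqref{eq:layout}, $t(g\mu_e^{-1})=g$, and $I(g\mu_e^{-1})$ is the edge $X_q$ of the final state of machine $e$. Since $\pi(m_e)=\emptyset$, the initial and final sets of this machine differ by $\pi(g)$. Lemma~\ref{lem:sound} now gives each machine a run with output $g$.
\end{proof}

\section{Encoding Post's Problem}\label{sec:post}

An instance of Post's correspondence problem is a list of pairs $(w_{i,1},w_{i,2})$ of nonempty words. It asks for a nonempty sequence of indices along which the first words and the second words have the same concatenation. This problem is undecidable~\cite{Post}. We encode it on two commuting tapes, a classical source of undecidability in groups~\cite{Mih}. The difficulty is that allowed sets are closed under taking subsets, so a single machine may forget its data. Complementarity prevents this.

\begin{proposition}\label{prop:post}
There is a fixed $Q$ for which it is undecidable whether two given complementary machines have runs with the same output.
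\end{proposition}

\begin{proof}
The test states of $Q$ are the pairs $(i_1,i_2)\in\mathbb{Z}_3^2$. For each of them and each nonempty $J\subseteq\{1,2\}$ there is a write state $(i_1,i_2,J)$. It has an arc from $(i_1,i_2)$, and an arc to the test state obtained by increasing $i_j$ by one for each $j\in J$.

Given an instance of Post's problem and $j\in\{1,2\}$, form a directed graph with a source, a sink, and vertices $(i,b,\varepsilon,\delta)$, where $b$ is a position in $w_{i,j}$ and $\varepsilon,\delta\in\{0,1\}$. The source has an arc to every $(i,1,0,0)$. If $b$ is not the last position, then $(i,b,\varepsilon,\delta)$ has an arc to $(i,b+1,\varepsilon,1-\delta)$. Otherwise it has arcs to the sink and to every $(i',1,1-\varepsilon,1-\delta)$. Its \emph{first label} is $(i,\varepsilon)$, and its \emph{second label} consists of letter $b$ of $w_{i,j}$ together with $\delta$. Both labels of the source are ``source'', and both labels of the sink are ``sink''.

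Replace every vertex by a directed path of three vertices with the same labels, in \emph{classes} $0,1,2$ in this order. Call the result $\Delta_j$. Each of its arcs increases the class by one modulo three. It has no directed triangle, since the original graph has no loop. A \emph{full walk} starts with the source triple and ends with the sink triple. The bits $\varepsilon$ and $\delta$ distinguish consecutive indices and consecutive letters. So the instance is solvable if and only if $\Delta_1$ and $\Delta_2$ have full walks that \emph{match}: after consecutive repetitions are merged, they have the same sequence of first labels and the same sequence of second labels.

The tape colors are the vertices of the disjoint graphs $\Delta_1$ and $\Delta_2$, and the three batches are the classes. Two tape colors conflict when they lie in different classes of the same $\Delta_j$. Hence $W_0=G_1\times G_2$, where $G_j$ is the free product of the three abelian groups generated by the classes of $\Delta_j$.

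A \emph{window of phase $i$} is a directed path with three vertices that starts in class $i$. At a test state $(i_1,i_2)$, call a set \emph{$e$-good} if it is the union of a window of phase $i_1$ in $\Delta_1$ and a window of phase $i_2$ in $\Delta_2$ whose last vertices have the same $e$th label. The machines are as follows.
\begin{itemize}
\item Machine 1 allows the subsets of $1$-good sets. It starts at $(0,0)$ with the two source triples, and ends at $(0,0)$ with the two sink triples.
\item Machine 2 allows the sets that are disjoint from some $2$-good set. It starts and ends at $(0,0)$ with the complementary sets.
\item At a write state $(i_1,i_2,J)$, both may output the colors of class $i_j$ in $\Delta_j$, for $j\in J$.
\end{itemize}

Given matching full walks, each machine slides a window along each walk. It advances a window by outputting the vertex that leaves it and the vertex that enters it. Machine $e$ keeps the $e$th labels equal by advancing both windows together when these labels change, and one at a time otherwise. Since $G_1$ and $G_2$ commute, the two outputs are equal.

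Conversely, take runs with the same output. Fix $j$, and let $g$ be the component of this output in $G_j$. For $h\in G_j$, let $\Pi(h)$ be the symmetric difference of $\pi(h)$ and the source triple. In either run, let $g_k$ be the component in $G_j$ of the output after the $k$th stay at a write state with $j\in J$, and put $g_0=1$. Then $g_k^{-1}g_{k+1}$ lies in the factor of class $k$, and the sequence ends at $g$. For machine 1, $\Pi(g_k)$ is contained in a window of phase $k$. For machine 2, it contains such a window. Classes and phases are read modulo three.

Say that $h$ has \emph{type $i$} if $\Pi(h)$ has exactly one vertex $x$ of class $i$ and exactly one vertex $y$ of class $i+1$, and $xy$ is an arc. Both runs have the following properties.
\begin{enumerate}
\item[(a)] \emph{The element $g_k$ does not have type $k-1$.} Otherwise either containment forces the window to start at $y$ and end at $x$, giving a directed triangle.
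\item[(b)] \emph{If $g_k$ has type $k$ and $l>k$, then the free product normal form of $g_k^{-1}g_l$ is nonempty and starts in class $k$.} This holds for $l=k+1$, since $g_{k+1}\ne g_k$ by (a). It could first fail only if multiplication by an element of class $k$ returned the sequence to $g_k$, and (a) forbids this too.
\end{enumerate}

We prove by induction that the two runs give the same sequence, and that $\Pi(g_k)$ is a window of phase $k$. Suppose this holds up to $k$, so that $g_k$ has type $k$. By (b), both sequences stop here if $g=g_k$, and otherwise both continue. In the latter case, in either run, $\Pi(g_{k+1})$ agrees with $\Pi(g_k)$ in classes $k+1$ and $k+2$. So $g_{k+1}$ has type $k+1$. By (b), $g_k^{-1}g_{k+1}\ne1$, and $g_{k+1}^{-1}g$ is trivial or starts in class $k+1$. Therefore $g_k^{-1}g_{k+1}$ is the first factor in the normal form of $g_k^{-1}g$, and is the same for both runs. Now $\Pi(g_{k+1})$ both contains and is contained in a window of phase $k+1$, so it is one. This completes the induction.

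Consecutive windows overlap in two vertices, so they trace a full walk in $\Delta_j$, the same one for both machines. The tests of machine $e$ show that the two walks have the same sequence of $e$th labels, up to consecutive repetitions. So the walks match.
\end{proof}

\section{Undecidable Recognition}\label{sec:rig}

Fix $Q$ as in Proposition~\ref{prop:post}. This fixes $d$, the gadgets, and the family of channels. By Proposition~\ref{prop:simulate}, feasibility of demands is undecidable. It remains to make a single excluded minor force the host to behave like a channel.

\subsection{The Excluded Minor}

A channel is a planar graph with one vortex, whose width is at most the order of the largest gadget. Joret and Wood~\cite{JW} proved that a planar graph with one vortex of width $w$ has no complete minor on more than $48(w+1)+5$ vertices. So we can fix $N\ge4d$ such that no channel has a $K_N$ minor.

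Number the terminals $\tau_1,\dots,\tau_{4d}$. To \emph{decorate} a channel, add a disjoint clique $K_{N+i}$ for each $i$, and join one of its vertices to $\tau_i$. To \emph{pad} a graph, repeatedly add a new vertex adjacent either to one vertex or to both ends of an edge. Deleting the added vertices in reverse order shows two things. A path between original vertices shortens to a path of the original graph. Also, a $K_n$ model with $n\ge4$ restricts to a model in the original graph, and then to a model in one of its blocks.

Let $\mathcal{C}$ be the class of minors of disjoint unions of padded decorated channels. It excludes $K_{2N+1}$. By the Graph Minor Theorem~\cite{RS20}, it has finitely many minimal excluded minors $F_1,\dots,F_b$. Let $H$ be their disjoint union.

\begin{observation}\label{obs:excluded}
Every $F_i$ is connected and has minimum degree at least three.
\end{observation}

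\begin{proof}
It is connected because $\mathcal{C}$ is closed under disjoint unions. If it had a vertex $v$ of degree one or two, contracting an edge at $v$ would give a graph in $\mathcal{C}$. One further padding vertex, used as the branch set of $v$, would turn a model of that graph into a model of $F_i$.
\end{proof}

Given a demand and a set $E$ of compatible pairs of colors, define a graph $G_E$ with two components. The first contains the colors, with $E$ as the edges among them, and a \emph{marker} $\sub_1(K_{N+i})$ for each terminal $\tau_i$. Each color is adjacent to all vertices in the markers of its two terminals. One more vertex is adjacent to all the colors and all the marker vertices. The second component is $\sub_1(K_{|V(H)|-1})$.

\begin{lemma}\label{lem:reduction}
The demand is feasible if and only if $G_E\in\RIG(H)$ for some $E$.
\end{lemma}

\begin{proof}
The graph $\sub_2(K_n)$ is a host for $\sub_1(K_n)$. The regions are the closed neighborhoods of the original vertices, and the pairs of vertices subdividing each edge.

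Suppose that a channel contains a weak linkage. By adding edges to its plane part, we may assume that it is connected. Decorate it, and replace each added clique by its $2$-subdivision, which hosts the corresponding marker. The resulting graph is in $\mathcal{C}$. Give each color its path, extended by the subdivided cliques at its two terminals and their attaching edges. Give the additional vertex the whole graph. Let $E$ consist of the pairs of colors whose paths meet. Adding a disjoint $\sub_2(K_{|V(H)|-1})$ gives a host for $G_E$.

No $F_i$ is a minor of the first component of this host, so a model of $H$ would lie in the second. By Observation~\ref{obs:excluded}, each branch set would contain a vertex of degree at least three, and there are too few of these. So the host is $H$-minor-free.

Conversely, take a representation of $G_E$ over an $H$-minor-free host. Let $Y$ be the union of the regions of the first component. It is connected, and by Observation~\ref{obs:model} it is disjoint from a model of $K_{|V(H)|-1}$. That clique contains $H-V(F_i)$ for every $i$, so $Y$ has no $F_i$ minor. Hence $Y\in\mathcal{C}$, and the first component has a representation over one padded decorated channel $Z$.

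By Observation~\ref{obs:model}, the markers give disjoint models of $K_{N+1},\dots,K_{N+4d}$ in $Z$. Each restricts to a model in one of the added cliques, where it uses more than half of the vertices. So different markers use different cliques, and by comparing sizes we see that marker $i$ uses clique $i$. Some branch set of its model avoids $\tau_i$. This branch set lies in the component $Z_i$ of $Z-\tau_i$ that contains clique $i$, and so some region of marker $i$ lies in $Z_i$. The subgraphs $Z_i$ are pairwise disjoint, and $\tau_i$ is the only neighbor of $Z_i$.

The region of a color with terminals $\tau_i$ and $\tau_j$ meets both $Z_i$ and $Z_j$. It therefore contains a path from $\tau_i$ to $\tau_j$, which shortens to a path of the channel. Conflicting colors are nonadjacent in $G_E$, so these paths form a weak linkage.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
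The graph $H$ does not depend on the demand, and the finitely many graphs $G_E$ can be computed from the demand. By Lemma~\ref{lem:reduction}, an algorithm for $\RIG(H)$ would decide feasibility, contradicting Propositions~\ref{prop:simulate} and~\ref{prop:post}.
\end{proof}

\subsection{Obstacles and Linkages}

\begin{lemma}\label{lem:mso}
Given $G$, $H$, and $w$, one can decide whether $G$ has an $H$-minor-free host of treewidth at most $w$.
\end{lemma}

\begin{proof}
A monadic second-order sentence can state that a graph has no $H$ minor and has connected vertex sets that intersect as prescribed by $G$. Given such a sentence and $w$, it is decidable whether some graph of treewidth at most $w$ satisfies it~\cite{Cou}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:obstacles}]
The members of $\RIG(H)$ can be enumerated by trying all hosts. The nonmembers are the graphs that have an obstacle as an induced minor, so an enumeration of the obstacles would give an enumeration of the nonmembers. Then $\RIG(H)$ would be decidable. By Lemma~\ref{lem:mso}, a computable bound on the treewidth of hosts would also make it decidable.
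\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linkage}]
Regard the $2k$ prescribed ends as labeled roots. A weak linkage in a rooted minor gives one in the graph itself. Graphs with $2k$ labeled roots are well-quasi-ordered by rooted minors~\cite{RS20,RS23}, and there are finitely many conflict graphs on $k$ colors. So for some number $c(k)$, every solvable instance has a solvable rooted minor with at most $c(k)$ edges. A model of it with trees as branch sets gives a solvable subgraph that is a forest plus at most $c(k)$ edges. Hence $\ell(k)\le c(k)+1$.

Suppose that $\ell\le f$ with $f$ computable. A feasible demand with $k$ colors has a weak linkage, in a connected channel, whose union has treewidth at most $f(k)$. Extend this union to a connected subgraph of the channel without creating new cycles, and use this subgraph in place of the channel in the first part of the proof of Lemma~\ref{lem:reduction}. We obtain an $H$-minor-free host for some $G_E$, of treewidth at most $\max\{f(k),2N,|V(H)|\}$. Lemmas~\ref{lem:reduction} and~\ref{lem:mso} now decide feasibility, a contradiction.
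\end{proof}

\end{document}
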